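\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lup}{\mathcal{L}_{\mathrm{up}}}

\begin{document}

\title[Distinct Fringe Subtrees of Leaf-Centric Sources]{Exact Asymptotics for Distinct Fringe Subtrees of Leaf-Centric Binary Tree Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seelbach Benkner, Lohrey and Wagner bounded the average number of distinct fringe subtrees for several classes of leaf-centric binary tree sources. We determine this number up to a factor $1+o(1)$, in expectation and in probability, for every source that has a positive entropy rate and whose splits satisfy a non-lattice scaling condition. A single formula covers binary search trees, uniformly random trees and all $\beta$-splitting trees. Without any scaling condition, we prove an equipartition theorem, and an approximation with an optimal error term for all sources whose split probabilities are bounded away from $1$. We also replace the known bounds for weakly-balanced, strongly-balanced and unbalanced sources by bounds of optimal order, and we find the best constant in the entropy bound.
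\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Each node of a rooted tree forms, together with its descendants, a \emph{fringe subtree}. If equal fringe subtrees are stored only once, the tree turns into its minimal directed acyclic graph (DAG). The number of distinct fringe subtrees therefore measures how well this standard compression method works.

For a uniformly random binary tree with $n$ leaves, the average of this number is asymptotic to $2\sqrt{2/\pi}\cdot n/\sqrt{\log n}$ \cite{FSS}, where $\log=\log_2$. For a random binary search tree it has order $n/\log n$ \cite{Dev,FGM}, and Wagner \cite{Wa} found the leading constant. For the critical $\beta$-splitting tree, Brandenberger, Chin and Mossel \cite{BCM} recently showed that the number has order $n\log\log n/\log n$ with high probability.

All three models are \emph{leaf-centric binary tree sources} \cite{KYS,ZYK}. Such a source sends $i$ of its $n$ leaves to the left subtree with a prescribed probability $\sigma(i,n-i)$, and then builds the two subtrees independently by the same rule. Let $T_n$ be the resulting tree, $H_n$ its Shannon entropy and $F_n$ its number of distinct fringe subtrees. Seelbach Benkner, Lohrey and Wagner \cite{SLW} proved the following bounds on $\E F_n$ (the classes are defined in Sections~\ref{sec:upper} and~\ref{sec:lower}):
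\begin{itemize}
\item[(a)] $O(n\psi(\log n))$ if $\sigma(i,n-i)\le\psi(n)$ for a decreasing function $\psi$;
\item[(b)] $\Omega(n/\log n)$ if $\sigma$ is eventually bounded away from $1$, as a consequence of the general bound $\E F_n\ge(1+o(1))H_n/(2\log n)$;
\item[(c)] $O(n/(\phi(n)\log n))$ for $\phi$-weakly-balanced sources;
\item[(d)] $O(n/(\vartheta(\log n)\log n))$ for $\vartheta$-strongly-balanced sources;
\item[(e)] $\Omega(n/(\xi(\log n)\log n))$ for $\xi$-unbalanced sources that satisfy the hypothesis of (b) and three further conditions.
\end{itemize}
These bounds miss the leading constants of the classical models, which is attributed in \cite{SLW} to the generality of the setting. We show that the constant can be determined for a whole class of sources.

Let $L_n$ be the size of the left subtree of $T_n$, and put
\[
h(u)=-u\ln u-(1-u)\ln(1-u),\qquad d_n=\E\,h(L_n/n).
\]
The limit $H=\lim H_n/n$, if it exists, is the \emph{entropy rate}. We write $F_n\simeq f_n$ if $\E|F_n-f_n|=o(f_n)$. This implies that $\E F_n\sim f_n$ and that $F_n/f_n\to1$ in probability. Our main result (Theorem~\ref{thm:main}) is the formula
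\begin{equation}\label{eq:main}
F_n\simeq n\sum_{(\log n)/H<j\le n}\frac1{j^2d_j}
\end{equation}
for every \emph{regular} source with entropy rate $H>0$. Regularity (Definition~\ref{def:regular}) is a scaling condition on $\sigma$. It holds, for instance, whenever $L_n/n$ converges in distribution to a non-lattice limit $V$, and then \eqref{eq:main} reads
\[
F_n\simeq\frac{H_n}{\E h(V)\,\log n}.
\]
It also holds for the uniform and the critical $\beta$-splitting model, where $L_n/n$ concentrates at $0$ and $1$. Theorem~\ref{thm:rate} gives two simple criteria for the existence of $H$. As an application, we find the asymptotics of $F_n$ for all sources with $\sigma(i,n-i)$ proportional to $w_iw_{n-i}$, where $w_i\sim i^\beta$ and $\beta$ is any real number (Example~\ref{ex:product}).

The following results do not assume regularity.
\begin{itemize}
\item[(A)] Every source with an entropy rate has the asymptotic equipartition property (Theorem~\ref{thm:aep}).
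\item[(B)] Under the hypothesis of (b), $F_n$ equals the number of nodes whose fringe subtree has probability less than $1/n$, up to a mean error $O(n\log\log n/\log n)$. This error term is optimal (Theorem~\ref{thm:rare}).
\item[(C)] The bound (c) improves to $O\big(n\sum_{\log n<j\le n}1/(j^2\phi(j))+1/\phi(n)\big)$. Together with the trivial bound $n$, this is optimal for every $\phi$ with $\phi(j)=O(\phi(2j))$ (Theorem~\ref{thm:weak}).
\item[(D)] The bounds (d) and (e) improve to $O(n/\sum_{r\le\log n}\vartheta(r))$ and $\Omega(n/\sum_{r\le\log n}\xi(r))$, and the three further conditions in (e) can be dropped. Both bounds are optimal for every $\vartheta$ and $\xi$ (Theorems~\ref{thm:strong} and~\ref{thm:unbal}).
\item[(E)] Every source satisfies $\E F_n\ge H_n/(\log n+2)$, and the leading constant $1$ is optimal (Theorem~\ref{thm:entropy}).
\end{itemize}

\medskip
\paragraph{\bf Related work}
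The idea of sorting fringe subtrees by their probability, and not only by their size, is taken from Seelbach Benkner and Wagner \cite{SW} and from Wagner \cite{Wa}, who points out that it applies to other models as well. It needs two inputs: concentration of the log-probability of a random tree, and the number of fringe subtrees of logarithmic size. We derive both for general sources.

Equipartition was known for special models, such as random composition trees \cite{SZCKT}. For split trees it follows from the law of large numbers of Holmgren, Ischebeck and Janson \cite{HIJ}. Renewal theory is the usual tool for counting fragments above a given size \cite{HIJ,JN}, and Wiener's Tauberian theorem is a classical route to the renewal theorem \cite[Chapter~9]{Ru}. Our splits are only asymptotically self-similar, so we apply Wiener's theorem to an exact counting identity (Lemma~\ref{lem:identity}). The truncated means in this identity already occur in the inductions of \cite{SLW}. Our notion of regularity is modelled on the hypothesis of Haas and Miermont \cite{HM} for scaling limits of Markov branching trees.

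\section{Preliminaries}

The words increasing and decreasing are meant in the weak sense. Implied constants may depend on the source.

\subsection{Binary trees and sources}

Binary trees are ordered, and every inner node has two children. The size $|t|$ of a tree $t$ is its number of leaves, and the size $|v|$ of a node $v$ is the size of its fringe subtree $t[v]$. The number of trees of size $n$ is the Catalan number $C_{n-1}\le4^{n-1}$.

A source is a map $\sigma\colon\mathbb N\times\mathbb N\to[0,1]$ with $\sum_{i=1}^{n-1}\sigma(i,n-i)=1$ for all $n\ge2$. The probability $P(t)=\PP(T_{|t|}=t)$ is the product of $\sigma(a,b)$ over the inner nodes of $t$, where $a$ and $b$ are the sizes of the two children. We call $I(t)=\log(1/P(t))$ the \emph{information} of $t$, so that $H_n=\E I(T_n)\le2n$. If a random variable takes at most $N$ values and $B$ is the information of its value, then $\PP(B>\log N+y)\le2^{-y}$ for $y\ge0$. Hence
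\begin{equation}\label{eq:L2}
(\E B^2)^{1/2}\le\log N+3 .
\end{equation}

Let $X_{n,j}$ be the number of nodes of size $j$ in $T_n$. For real $x$ and $\lambda$ put
\[
\pi_n(j)=\E X_{n,j},\qquad Y_{n,x}=\sum_{j>x}X_{n,j},\qquad Z_n(\lambda)=|\{v: I(T_n[v])>\lambda\}|.
\]
We generate $T_n$ in $n-1$ steps, always splitting a largest node that has not yet been split. This shows that, given $X_{n,j}$, the fringe subtrees of size $j$ are independent copies of $T_j$. If $\tau_j$ denotes the entropy of $L_j$, then
\begin{equation}\label{eq:Hrec}
H_j=\tau_j+\E(H_{L_j}+H_{j-L_j}),\qquad H_n=\sum_{j\ge2}\pi_n(j)\tau_j .
\end{equation}

\subsection{A counting identity}

For $j\ge2$ let
\[
m_j=\min\{L_j,j-L_j\},\qquad M_j=\E m_j,\qquad M_j(x)=\E\min\{m_j,x\}.
\]
Put $g_j(x)=M_j(\min\{x,j-x\})$ for $j>x$, and $g_j(x)=0$ for $j\le x$.

\begin{lemma}\label{lem:identity}
For every source and every real $x\in[1,n]$,
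\[
\sum_{j>x}\pi_n(j)g_j(x)=n-x\qquad\text{and}\qquad
\E\Big|\sum_{j>x}X_{n,j}g_j(x)-(n-x)\Big|\le\sqrt{nx}.
\]
\end{lemma}

\begin{proof}
For an inner node $v$ whose children have sizes $a$ and $b$, let
\begin{equation}\label{eq:delta}
\Delta_v=\min\{a,x\}+\min\{b,x\}-\min\{a+b,x\}.
\end{equation}
This is $0$ if $a+b\le x$, and $\min\{a,b,x,a+b-x\}$ otherwise. The sum of all $\Delta_v$ telescopes to $n-x$. Given the steps before $v$ is split, $\Delta_v$ has mean $g_{|v|}(x)$. So the variables $\Delta_v-g_{|v|}(x)$ are martingale differences. Their sum has mean $0$ and variance at most $\E\sum_v\Delta_v^2\le x(n-x)$.
\end{proof}

\begin{cor}\label{cor:local}
\textup{(i)} For $x\ge1$, a tree of size $n$ has at least $n/x-1$ nodes of size larger than $x$, and at most $n/x$ nodes with two children of size at least $x$.

\textup{(ii)} For every source and $x\ge2$, we have $\sum_{x\le j\le2x}\pi_n(j)M_j\le 3n/2$.
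\end{cor}

\begin{proof}
We may assume $x\le n$. Part (i), whose first half is in \cite{SLW}, follows from $\sum_v\Delta_v=n-x$: we always have $0\le\Delta_v\le x$, and $\Delta_v=x$ if $a,b\ge x$. For (ii), let $x\le j\le2x$. Since $m_j\le j/2$, we have $g_j(2x/3)\ge M_j(j/3)\ge\frac23M_j$. Now apply Lemma~\ref{lem:identity} at $2x/3$.
\end{proof}

In particular, $Y_{n,c\log n}=\Omega(n/\log n)$ for every fixed $c>0$. We use this without comment to absorb error terms of smaller order.

\subsection{Cut-points}

Throughout, $\lambda_\pm=\log n\pm3\log\log n$ and $n$ is large.

\begin{lemma}\label{lem:cut}
The following hold for every source.
\begin{itemize}
\item[(i)] At most $\sqrt n$ trees have size at most $\frac14\log n$. Hence $F_n\le Y_{n,\frac14\log n}+\sqrt n$.
\item[(ii)] At most $xn/(\log n)^3$ trees $t$ satisfy $|t|\le x$ and $I(t)\le\lambda_-$.
\item[(iii)] $F_n\ge Z_n(\lambda_+)-R_n$, where $R_n\ge0$ and $\E R_n\le n/(\log n)^3$.
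\item[(iv)] If $\liminf H_j/j>0$, then $\E F_n=\Omega(\E Y_{n,C\log n})$ for some constant $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $C_{j-1}\le4^{j-1}$. Part (ii) holds because at most $2^{\lambda_-}$ trees of any given size have probability at least $2^{-\lambda_-}$.

For (iii), let $R_n$ count the nodes $v$ such that $I(T_n[v])>\lambda_+$ and $T_n[v]$ occurs more than once. Given $X_{n,j}$, the expected number of such nodes of size $j$ is at most $X_{n,j}^22^{-\lambda_+}\le X_{n,j}/(\log n)^3$. Now sum over $j\ge2$.

For (iv), suppose that $H_j\ge\delta j$ for large $j$. By \eqref{eq:L2}, $\E I(T_j)^2\le9j^2$ for $j\ge3$. The Paley--Zygmund inequality gives $\PP(I(T_j)>\delta j/2)\ge\delta^2/36$ for large $j$. With $C=4/\delta$ we obtain $\E Z_n(\lambda_+)\ge\frac{\delta^2}{36}\E Y_{n,C\log n}$, and (iii) applies.
\end{proof}

As in \cite{SLW}, for $0<\rho<1$ we write $\sigma\in\Lup(\rho)$ if there is an $N$ with $\sigma(i,j)\le\rho$ whenever $i+j\ge N$. For such a source, Corollary~\ref{cor:local}(i) gives $I(t)\ge(|t|/N-1)\log(1/\rho)$ for all $t$. Thus $\liminf H_j/j>0$, and there is a constant $C$ such that
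\begin{equation}\label{eq:up}
I(t)>\lambda_+\quad\text{whenever }|t|>C\log n .
\end{equation}

\section{Upper Bounds}\label{sec:upper}

In this section and the next, $\phi$, $\vartheta$ and $\xi$ are decreasing functions with values in $(0,1]$, and $\gamma\in(0,\frac12)$ is a constant. The three classes of sources are those of \cite{SLW}.

\subsection{Weakly-balanced sources}

A source is \emph{$\phi$-weakly-balanced} if $\PP(m_n\ge\gamma n)\ge\phi(n)$ for all large $n$. Write
\[
\Phi(a,b)=\sum_{a<j\le b}\frac1{j^2\phi(j)} .
\]

\begin{theorem}\label{thm:weak}
Every $\phi$-weakly-balanced source satisfies
\[
\E F_n=O\big(n\,\Phi(\log n,n)+1/\phi(n)\big).
\]
For all $\phi$ and $\gamma$ there is such a source with $\E F_n=\Omega(n\min\{1,\Phi(\log n,n/2)\})$.
\end{theorem}

If $\phi(j)=O(\phi(2j))$, the largest possible order of $\E F_n$ in this class is therefore $n\min\{1,\Phi(\log n,n)\}$.

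\begin{proof}
Since $1/\phi$ increases, $\Phi(y,2y)=O(\Phi(2y,4y))$. So the lower limit $\log n$ may be multiplied by any positive constant without changing the order of either bound.

For large $j$ we have $M_j\ge\gamma j\phi(j)$. Hence Corollary~\ref{cor:local}(ii) gives, for large $x$,
\[
\sum_{x\le j\le2x}\pi_n(j)\le\frac{3n}{2\gamma x\,\phi(\lfloor2x\rfloor)} .
\]
This is $O(1/\phi(n))$ for $x=n/2$, and it is always $O(n\Phi(2x,4x))$. Sum over $x=n/2,n/4,\dots$, stopping at the first $x\le\frac14\log n$. The upper bound follows from Lemma~\ref{lem:cut}(i).

For the lower bound, let $m_j=\lfloor(j-1)/2\rfloor$ with probability $\phi(j)$ and $m_j=1$ otherwise, for $j\ge3$. A fair coin decides on which side the smaller subtree lies. This source is $\phi$-weakly-balanced and belongs to $\Lup(\frac12)$. Let $k=\lceil C\log n\rceil$ with $C$ from Lemma~\ref{lem:cut}(iv). We have to bound $\E Y_{n,k}$ from below, and may assume $\E Y_{n,k}<n/4$. As $g_j(x)\le1+x\phi(j)$, Lemma~\ref{lem:identity} yields
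\[
B(x):=\sum_{j>x}\pi_n(j)\phi(j)\ge\frac n{4x}\ge\frac n4\sum_{x<j\le n/2}\frac1{j^2}
\]
for all integers $x\in[k,n/2]$. Put $b_k=0$ and $b_j=1/\phi(j)$ for $j>k$. This sequence increases, so
\[
\E Y_{n,k}=\sum_{x\ge k}(b_{x+1}-b_x)B(x)\ge\frac n4\sum_{k<j\le n/2}\frac{b_j}{j^2}=\frac n4\Phi(k,n/2).\qedhere
\]
\end{proof}

\begin{example}
The bound (c) is $o(n)$ only if $\phi(n)\log n\to\infty$. Theorem~\ref{thm:weak} gives $O(n/\log\log n)$ already when $\phi(n)$ has order $(\log n)^2/n$. For $\phi(n)$ of order $n^{-1/2}$ and $1/\log n$, as in the uniform and the critical $\beta$-splitting model, it gives the correct orders $n/\sqrt{\log n}$ and $n\log\log n/\log n$.
\end{example}

\subsection{Strongly-balanced sources}

A source is \emph{$\vartheta$-strongly-balanced} if there is a constant $c\ge1$ such that $\PP(m_n\ge r)\ge\vartheta(r)$ for all large $n$ and all integers $c\le r\le\lceil\gamma n\rceil$. Let $\bar\vartheta(x)=\sum_{1\le r\le x}\vartheta(r)$. Since $\vartheta$ is positive and decreasing, the order of $\bar\vartheta(x)$ does not change if $x$ is multiplied by a constant or if finitely many terms are omitted.

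\begin{theorem}\label{thm:strong}
Every $\vartheta$-strongly-balanced source satisfies $\E F_n=O(n/\bar\vartheta(\log n))$.
\end{theorem}

\begin{proof}
Let $x=\frac18\log n$. For $j>2x$,
\[
g_j(x)=M_j(x)\ge\sum_{c\le r\le\gamma x}\PP(m_j\ge r)=\Omega(\bar\vartheta(\log n)).
\]
Lemma~\ref{lem:identity} gives $\E Y_{n,2x}=O(n/\bar\vartheta(\log n))$, and Lemma~\ref{lem:cut}(i) applies.
\end{proof}

Since $\bar\vartheta(k)\ge k\vartheta(k)$, this implies (d). For $\vartheta(r)=1/r$ it gives $O(n/\log\log n)$, whereas (d) is trivial.

\section{Lower Bounds}\label{sec:lower}

\subsection{The entropy bound}

\begin{theorem}\label{thm:entropy}
Every source satisfies $\E F_n\ge H_n/(\log n+2)$ for all $n$. There is a source with positive entropy rate and $\liminf\E F_n\log n/H_n=1$.
\end{theorem}

\begin{proof}
We use the standard description of a DAG by a spanning tree and pointers (see \cite{GGKW,ZYK}). Let $t$ have size $n$ and $f=F(t)$ distinct fringe subtrees, so $f\le n$. Keep those inner nodes of $t$ at which a fringe subtree occurs for the first time in preorder. There are $f-1$ of them, and the parent of a kept node is kept. Together with their children they form a binary tree with $f$ leaves. Label such a leaf by $1$ if it is a leaf of $t$, and by $i+1$ if its fringe subtree in $t$ equals that of the $i$-th kept node. The labelled tree determines $t$. Therefore
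\[
\sum_{|t|=n}(4n)^{-F(t)}\le\sum_{f\ge1}C_{f-1}n^f(4n)^{-f}=\frac12 ,
\]
and Gibbs' inequality gives $H_n\le\log(4n)\,\E F_n$. The second claim is proved in the following example.
\end{proof}

\begin{example}\label{ex:lattice}
Let $L_3$ be uniform on $\{1,2\}$, and let $L_j=3\max\{1,\lfloor j/6\rfloor\}$ for $j\ge4$. Then $H_n=\lfloor n/3\rfloor$. For $n=3\cdot2^s$, the tree $T_n$ is a complete tree of depth $s$ that carries $2^s$ random trees of size $3$. We count as one does for binary decision diagrams \cite{LL}. Take $s=2^i+2i$. Fewer than $2^{s-i}$ nodes have size larger than $3\cdot2^i$. The other nodes have at most $2+\sum_{l=0}^i2^{2^l}=O(2^{s-2i})$ possible fringe subtrees. As $\log n\sim2^i$, we get $F_n\le(1+o(1))H_n/\log n$ along this sequence.
\end{example}

\subsection{Unbalanced sources}

A source is \emph{$\xi$-unbalanced} if there is a constant $c\ge1$ such that $\PP(m_n\ge r)\le\xi(r)$ for all large $n$ and all integers $c\le r\le\lceil\gamma n\rceil$. Let $\bar\xi(x)=\sum_{1\le r\le x}\xi(r)$.

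\begin{theorem}\label{thm:unbal}
Every $\xi$-unbalanced source with $\liminf H_n/n>0$, and in particular every $\xi$-unbalanced source in $\Lup(\rho)$, satisfies $\E F_n=\Omega(n/\bar\xi(\log n))$.
\end{theorem}

\begin{proof}
Let $k=\lceil C\log n\rceil$ with $C$ from Lemma~\ref{lem:cut}(iv), and let $j>k$. Since $\PP(m_j\ge r)$ decreases in $r$,
\[
g_j(k)\le\sum_{r=1}^k\PP(m_j\ge r)\le\frac2\gamma\sum_{1\le r\le\gamma k}\PP(m_j\ge r)\le\frac2\gamma\big(c+\bar\xi(k)\big)=O(\bar\xi(\log n)).
\]
Lemma~\ref{lem:identity} gives $\E Y_{n,k}=\Omega(n/\bar\xi(\log n))$.
\end{proof}

The further conditions in (e) imply $\bar\xi(k)=O(k\xi(k))$, so Theorem~\ref{thm:unbal} contains (e).

\begin{example}
Given $\vartheta$, define a source for $j\ge3$ by $m_j<j/2$ and $\PP(m_j\ge r)=\vartheta(r)$ for $2\le r<j/2$, with the side chosen by a fair coin. It is $\vartheta$-strongly-balanced, $\vartheta$-unbalanced and in $\Lup(\frac12)$. Hence $\E F_n=\Theta(n/\bar\vartheta(\log n))$, and the orders in Theorems~\ref{thm:strong} and~\ref{thm:unbal} are both optimal.
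\end{example}

\section{Exact Asymptotics}

\subsection{Upper-bounded sources}

One might expect $F_n$ to be asymptotic to $Z_n(\log n)$ for all $\sigma\in\Lup(\rho)$. This is false in general, but the difference is always small.

\begin{theorem}\label{thm:rare}
Every $\sigma\in\Lup(\rho)$ satisfies
\[
\E|F_n-Z_n(\log n)|=O\Big(\frac{n\log\log n}{\log n}\Big).
\]
There is a source in $\Lup(\frac12)$ for which $Z_n(\log n)=O(n/\log n)$ and $\E F_n=\Omega(n\log\log n/\log n)$ along an infinite sequence of $n$.
\end{theorem}

\begin{proof}
By \eqref{eq:up} and Lemma~\ref{lem:cut}(ii), (iii),
\[
Z_n(\lambda_+)-R_n\le F_n\le Z_n(\lambda_-)+Cn/(\log n)^2 .
\]
It remains to count the nodes $v$ with $\lambda_-<I(T_n[v])\le\lambda_+$. The information of a tree is at least the total information of any family of disjoint fringe subtrees. As $2\lambda_->\lambda_+$, the nodes in question form disjoint downward paths, and the lowest nodes of these paths have disjoint fringe subtrees. So there are at most $I(T_n)/\lambda_-$ paths. For large $n$ all their nodes have size at least $N$, because the information of smaller trees of positive probability is bounded. Hence the information grows by at least $\log(1/\rho)$ with each step up a path, and each path has $O(\log\log n)$ nodes. The first claim follows from $\E I(T_n)\le2n$.

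For the second claim, let $k$ run through a sequence of large integers in which the successor of $k$ exceeds $2^{3k+1}$. For $j\ge3$ let $m_j=1$ if $k<j\le4k$ for such a $k$, and $m_j=\lfloor(j-1)/2\rfloor$ otherwise. A fair coin chooses the side. Then $H_j$ is the number of nodes of size at least $3$ in $T_j$, which is not random, and $T_j$ is uniform on $2^{H_j}$ trees. We have $j/2-1\le H_j\le j$ for all $j$, and $H_j=H_{j-1}+1$ for $k<j\le4k$.

Choose $n=3k\cdot2^s$ with $|\log n-H_{3k}|\le1$. Then $k=\Theta(\log n)$ and $2^s=\Theta(n/\log n)$. The $2^s$ nodes at depth $s$ have sizes in $[3k-2,3k+2]$, so $Z_n(\log n)=O(2^s)$. For $3k-\log k\le j\le3k-2$ we have $X_{n,j}=2^s$ and $H_j\ge s$. On average, at least half of these $2^s$ independent trees are distinct. Thus $\E F_n\ge2^{s-1}(\log k-2)$.
\end{proof}

\subsection{Sources with an entropy rate}

To pass from information to size, we need a Shannon--McMillan theorem. Convergence of the mean turns out to be the only hypothesis required.

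\begin{theorem}\label{thm:aep}
If a source has entropy rate $H$, then $I(T_n)/n\to H$ in $L^2$.
\end{theorem}

\begin{proof}
Let $D_n=\Var I(T_n)$ and $\nu=\limsup D_n/n^2$. By \eqref{eq:L2}, $\nu\le4$. We show that $\nu=0$.

Fix $0<\varepsilon<\frac12$. The nodes of size larger than $(1-\varepsilon)n$ form a path that starts at the root. Let $w$ be its last node, and let $a,b$ be the sizes of the children of $w$. Then $a,b\le(1-\varepsilon)n<a+b$. Let $S$ consist of $a$, $b$ and the tree obtained from $T_n$ by replacing $T_n[w]$ with a marked leaf. This random variable takes at most $n^34^{\varepsilon n}$ values. Let $B$ be the information of its value.

By the product formula for $P$, given $S$ the two subtrees below $w$ are independent copies of $T_a$ and $T_b$, and $I(T_n)$ is the sum of $B$ and their two informations. Conditioning on $S$ gives
\[
D_n=\E(D_a+D_b)+\Var(B+H_a+H_b).
\]
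Uniformly in $j\le n$ we have $D_j\le\nu j^2+o(n^2)$ and $H_j=Hj+o(n)$. Since $a^2+b^2\le(1-\varepsilon)n^2$, the first term is at most $(1-\varepsilon)\nu n^2+o(n^2)$. Moreover,
\[
B+H_a+H_b-Hn=B-H(n-a-b)+o(n).
\]
By \eqref{eq:L2} and $H\le2$, this has $L^2$-norm at most $4\varepsilon n+o(n)$. Therefore $\nu\le(1-\varepsilon)\nu+16\varepsilon^2$, that is, $\nu\le16\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{cor}\label{cor:size}
Let a source have entropy rate $H>0$, and put $\kappa=(\log n)/H$. For every fixed $\varepsilon\in(0,\frac12)$,
\[
\E|F_n-Y_{n,\kappa}|\le\E\big(Y_{n,(1-\varepsilon)\kappa}-Y_{n,(1+\varepsilon)\kappa}\big)+o\big(\E Y_{n,\frac14\log n}\big).
\]
\end{cor}

\begin{proof}
Let $A_n$ count the nodes $v$ of the following two kinds:
\begin{itemize}
\item $\frac14\log n<|v|\le(1-\varepsilon)\kappa$ and $I(T_n[v])>\lambda_-$;
\item $|v|>(1+\varepsilon)\kappa$ and $I(T_n[v])\le\lambda_+$.
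\end{itemize}
In both cases $|v|>\frac14\log n$, and $I(T_n[v])/|v|$ is bounded away from $H$. So $\E A_n=o(\E Y_{n,\frac14\log n})$ by Theorem~\ref{thm:aep}. The claim follows, since Lemma~\ref{lem:cut}(i)--(iii) gives
\[
Y_{n,(1+\varepsilon)\kappa}-A_n-R_n\le F_n\le Y_{n,(1-\varepsilon)\kappa}+A_n+\sqrt n+\frac{\kappa n}{(\log n)^3}.\qedhere
\]
\end{proof}

\subsection{Regular sources}

Let $\eta_n$ be the size-biased law of $m_n/n$, that is, the probability measure on $(0,\frac12]$ with
\[
\eta_n(\{i/n\})=i\,\PP(m_n=i)/M_n .
\]
We call a measure on $[0,1]$ \emph{non-lattice} if, for every $a>0$, it gives positive mass to the set of those $u\in(0,1)$ for which $\ln u$ and $\ln(1-u)$ do not both lie in $a\mathbb Z$.

\begin{defi}[regular sources]\label{def:regular}
A source is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] $M_n/M_{n'}\to1$ whenever $n\to\infty$ and $n/n'\to1$.
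\item[(R2)] There is an increasing function $Q\colon(0,1]\to[0,1]$ with $\int_0^1Q(z)\dd z/z<\infty$ such that $M_n(zn)\le Q(z)M_n$ for all $n\ge2$ and $z\in(0,1]$.
\item[(R3)] $\eta_n$ converges weakly to a non-lattice measure $\eta$.
\end{itemize}
\end{defi}

Condition (R2) says that very uneven splits contribute little to $M_n$. It holds automatically if $M_n=\Omega(n)$, because $M_n(zn)\le zn$.

\begin{theorem}\label{thm:main}
Every regular source with entropy rate $H>0$ satisfies
\[
F_n\simeq n\sum_{(\log n)/H<j\le n}\frac1{j^2d_j}.
\]
\end{theorem}

\begin{theorem}\label{thm:rate}
A regular source has an entropy rate if one of the following holds:
\begin{itemize}
\item[(E1)] the sequence $H_n$ is increasing;
\item[(E2)] the densities $f_n(u)=n\,\eta_n(\{\lceil nu\rceil/n\})$ converge in $L^1(0,1)$.
\end{itemize}
\end{theorem}

Recall that the rate is positive if $\sigma\in\Lup(\rho)$. For the proofs we fix a regular source and rewrite Lemma~\ref{lem:identity} as a convolution equation on the logarithmic scale. Let
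\[
G_j(z)=\frac{M_j(zj)}{M_j}=\int\min\{1,z/u\}\,\eta_j(\mathrm du).
\]
Put $K_j(y)=G_j(\min\{e^{-y},1-e^{-y}\})$ for $y>0$, and $K_j(y)=0$ for $y\le0$. The function $q(y)=Q(e^{-y})$ is decreasing and integrable on $[0,\infty)$, so $q(y)=o(1/y)$. The definitions, (R2) and $M_j(1)=1$ give, for $y\ge0$,
\begin{equation}\label{eq:kernel}
g_j(x)=M_jK_j(\ln(j/x)),\qquad K_j(y)\le q(y),\qquad 1/M_j\le q(\ln j).
\end{equation}
Since $\eta_j((0,z])\le Q(z)$, the limit $\eta$ has no atom at $0$. Define $G$ and $K$ from $\eta$ in the same way as $G_j$ and $K_j$ from $\eta_j$, and put $\mu=\int K$.

\begin{lemma}\label{lem:kernel}
We have $K_j\to K$ uniformly and $jd_j/M_j\to\mu\in(0,\infty)$. The Fourier transform of $K$ has no real zero.
\end{lemma}

\begin{proof}
The increasing functions $G_j$ converge pointwise on $[0,\frac12]$ to the continuous function $G$, hence uniformly. For $0<u\le\frac12$ and $0<z<1$ we have, as in \eqref{eq:delta},
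\[
\min\{u,z,1-z\}=\min\{u,z\}+\min\{1-u,z\}-z .
\]
Let $s=1+\mathrm it$ with real $t\ne0$. From $\int_0^1\min\{a,z\}z^{s-2}\dd z=\frac a{s-1}-\frac{a^s}{s(s-1)}$ for $0<a\le1$ we get
\[
\int_0^1\min\{u,z,1-z\}z^{s-2}\dd z=\frac{1-u^s-(1-u)^s}{s(s-1)} .
\]
By continuity, the value for $t=0$ is $h(u)$. The substitution $z=e^{-y}$ now shows that $\int K_j=\int h(u)u^{-1}\eta_j(\mathrm du)=jd_j/M_j$. By \eqref{eq:kernel} and dominated convergence this tends to $\mu$, which is finite and positive. In the same way,
\[
\int K(y)e^{-\mathrm ity}\dd y=\frac1{s(s-1)}\int\frac{1-u^s-(1-u)^s}{u}\,\eta(\mathrm du).
\]
The numerator in the last integral has real part
\[
u\big(1-\cos(t\ln u)\big)+(1-u)\big(1-\cos(t\ln(1-u))\big)\ge0 .
\]
Since $\eta$ is non-lattice, this is positive on a set of positive $\eta$-measure.
\end{proof}

Consider the random measure
\[
U_{n,x}=\frac1n\sum_{j\ge2}X_{n,j}M_j\,\delta_{\ln(j/x)}
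\]
on $\mathbb R$, where $\delta_y$ is the unit mass at $y$. By Corollary~\ref{cor:local}(ii),
\begin{equation}\label{eq:unit}
\E U_{n,x}(J)\le3\quad\text{for every interval $J$ of length $1$.}
\end{equation}

\begin{lemma}\label{lem:renewal}
Let $f$ be a continuous function with compact support, or the indicator of a bounded interval. If $x\to\infty$ and $n/x\to\infty$, then
\[
\E\Big|\int f\dd U_{n,x}-\frac1\mu\int f(y)\dd y\Big|\to0 .
\]
\end{lemma}

\begin{proof}
Let $s$ range over a compact subset of $\mathbb R$. Lemma~\ref{lem:identity} at $xe^s$ shows that
\[
\frac1n\sum_jX_{n,j}M_jK_j(\ln(j/x)-s)\to1
\]
in $L^1$, uniformly in $s$. Let $\delta=\sup_{j>xe^s}\sup|K_j-K|$, which tends to $0$. By \eqref{eq:kernel} and \eqref{eq:unit}, replacing $K_j$ with $K$ causes a mean error of at most $3\sum_{r\ge0}\min\{\delta,q(r)\}\to0$. So $\int K(y-s)\,U_{n,x}(\mathrm dy)\to1$ in $L^1$, uniformly in $s$. Integrating over $s$ proves the assertion for every convolution $f=K*\psi$ with $\psi$ continuous of compact support.

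Put $\|f\|=\sum_{r\in\mathbb Z}\sup_{[r,r+1]}|f|$. Then $\E|\int f\dd U_{n,x}|\le3\|f\|$ and $|\int f|\le\|f\|$. For a continuous $f$ of compact support, it therefore suffices to approximate $f$ in this norm by functions $K*\psi$. Choose a continuous probability density $\chi$ with support so close to $0$ that $\|f-f*\chi\|<\varepsilon$.

Wiener's theorem \cite[Theorem~9.5]{Ru} states that the translates of an integrable function span a dense subspace of $L^1(\mathbb R)$ if its Fourier transform has no real zero. By Lemma~\ref{lem:kernel}, there is thus a finite linear combination $\tilde K$ of translates of $K$ with
\[
\|f*\chi-\tilde K*\chi\|\le2\|\chi\|\int|f-\tilde K|<\varepsilon .
\]
The function $\tilde K*\chi$ has the required form $K*\psi$. Finally, the indicator of an interval lies between two continuous functions of compact support whose integrals are arbitrarily close.
\end{proof}

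\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S(x)=\frac n\mu\sum_{x<j\le n}1/(jM_j)$. We first show that
\begin{equation}\label{eq:Y}
Y_{n,x}\simeq S(x)\qquad\text{for $x=c\log n$ with fixed $c>0$.}
\end{equation}
Let $\varepsilon>0$. By (R1), there is a $\theta>1$ such that, for large $z$, the value of $M_j$ varies by a factor of at most $1+\varepsilon$ on the block $z<j\le\theta z$. By Lemma~\ref{lem:renewal}, there is an $A$ such that
\[
\E\Big|\sum_{z<j\le\theta z}X_{n,j}M_j-\frac{n\ln\theta}\mu\Big|\le\varepsilon\frac{n\ln\theta}\mu\qquad\text{for }A\le z\le n/A .
\]
Also, $\sum_{z<j\le\theta z}1/j\to\ln\theta$ as $z\to\infty$. For large $n$ and $x\le z\le n/A$, it follows that $Y_{n,z}-Y_{n,\theta z}$ equals $S(z)-S(\theta z)$ up to a mean error $O(\varepsilon)(S(z)-S(\theta z))$. Sum this over the points $z=x\theta^r\le n/A$ with $r\ge0$.

The sizes not yet covered exceed $n/A$, and for them $1/M_j=o(1/\log n)$ by \eqref{eq:kernel}. So they contribute $o(n/\log n)$ to $S(x)$ and, by Corollary~\ref{cor:local}(ii), to $\E Y_{n,x}$. Since $M_j\le j/2$, we have $S(x)=\Omega(n/\log n)$. This proves \eqref{eq:Y}.

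Let $\kappa=(\log n)/H$. By (R1), the numbers $M_j$ with $\frac14\log n\le j\le2\kappa$ agree up to a bounded factor. Hence, for fixed $\varepsilon\in(0,\frac12)$ and large $n$,
\[
S(\tfrac14\log n)=O(S(\kappa)),\qquad S((1-\varepsilon)\kappa)-S((1+\varepsilon)\kappa)=O(\varepsilon S(\kappa)),
\]
with constants independent of $\varepsilon$. Corollary~\ref{cor:size} and \eqref{eq:Y} now give $F_n\simeq S(\kappa)$. Finally, $\mu jM_j\sim j^2d_j$ by Lemma~\ref{lem:kernel}.
\end{proof}

The next proof uses the extended continuous mapping theorem in the following form. Let finite measures $\nu_k$ converge weakly to $\nu$, and let the functions $\varphi_k$ be uniformly bounded. Suppose that, for $\nu$-almost every $y$, we have $\varphi_k(y_k)\to\varphi(y)$ whenever $y_k\to y$ with $y_k$ in the support of $\nu_k$. Then $\int\varphi_k\dd\nu_k\to\int\varphi\dd\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
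Put $\alpha_j=H_j/j\in[0,2]$. Throughout, $x\to\infty$ and $n/x\to\infty$. We express $\alpha_n$ as an average of the values $\alpha_j$ with $j$ of order $x$, with weights that asymptotically do not depend on $n$.

\emph{Step 1: Large nodes carry little entropy.} By \eqref{eq:kernel} and Corollary~\ref{cor:local}(ii),
\[
\E Y_{n,x}\le\frac{3n}2\sum_{r\ge0}q(\ln(2^rx))=o(n).
\]
Gibbs' inequality with the weights $\frac14\min\{i,j-i\}^{-2}$ gives
\[
\tau_j\le2+2\,\E\log m_j\le4\sum_{r\ge0}\PP(m_j\ge2^r).
\]
Together with Corollary~\ref{cor:local}(i), this yields
\begin{equation}\label{eq:top}
\sum_{j>x}\pi_n(j)\tau_j\le4\sum_{r\ge0}\min\{\E Y_{n,x},\,n2^{-r}\}=o(n).
\end{equation}

\emph{Step 2: The average.} Let $p(j)=\alpha_j\min\{j,x\}$. Since $p(1)=0$, telescoping over the inner nodes gives
\[
\sum_{j\ge2}\pi_n(j)\,\E\big(p(L_j)+p(j-L_j)-p(j)\big)=-x\alpha_n=o(n).
\]
By \eqref{eq:Hrec}, the expectation equals $-\tau_j$ for $j\le x$. For $j>x$ it equals $\Gamma_j-\tau_jx/j$, where
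\[
\Gamma_j=\E\big(\alpha_{L_j}\omega(L_j)+\alpha_{j-L_j}\omega(j-L_j)\big),\qquad\omega(i)=\min\{i,x\}-ix/j\ge0 .
\]
Note that $0\le\Gamma_j\le2g_j(x)$. From \eqref{eq:Hrec} and \eqref{eq:top} we conclude that
\begin{equation}\label{eq:average}
\alpha_n=\sum_{j>x}\frac{\pi_n(j)M_j}n\cdot\frac{\Gamma_j}{M_j}+o(1).
\end{equation}
In terms of $\eta_j$,
\begin{equation}\label{eq:Gamma}
\frac{\Gamma_j}{M_j}=\int\Big(\alpha_{uj}\,c_1(u,x/j)+\alpha_{(1-u)j}\,c_2(u,x/j)\Big)\eta_j(\mathrm du),
\end{equation}
where $c_1(u,z)=\min\{1,z/u\}-z$ and $c_2(u,z)=\min\{z,(1-u)(1-z)/u\}$. Both functions are continuous on $(0,1)^2$ and take values in $[0,1]$.

\emph{Step 3: A subsequence.} We claim that there are a sequence of values $x\to\infty$ and a bounded measurable function $\alpha$ on $(0,\infty)$ with the following property. For almost every $y>0$, if $\ln(j/x)\to y$ along the sequence, then
\[
\frac{\Gamma_j}{M_j}\to\Psi(y):=\int\Big(\alpha(e^yu)\,c_1(u,e^{-y})+\alpha(e^y(1-u))\,c_2(u,e^{-y})\Big)\eta(\mathrm du).
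\]

Assume (E1). By Helly's selection theorem, the increasing functions $t\mapsto H_{\lceil tx\rceil}/x$ converge pointwise along some sequence. Call the limit $t\alpha(t)$. Its set $D$ of discontinuities is countable, and $\alpha_i\to\alpha(t)$ whenever $i/x\to t\in(0,\infty)\setminus D$. Since $\eta$ has only countably many atoms, the countable set $\{u:e^yu\in D\text{ or }e^y(1-u)\in D\}$ is $\eta$-null for all but countably many $y$. The mapping theorem, applied to \eqref{eq:Gamma}, proves the claim.

Assume (E2), and let $f=\lim f_n$, which is the density of $\eta$. Choose the sequence so that the functions $t\mapsto\alpha_{\lceil tx\rceil}$ converge weak-$*$ in $L^\infty(0,\infty)$, and call the limit $\alpha$. Let $j/x\to e^y$. Affine changes of variable act continuously on $L^1$. Hence the functions $u\mapsto\alpha_{\lceil uj\rceil}$ and $u\mapsto\alpha_{j-\lceil uj\rceil}$ (with $\alpha_0=0$) converge weak-$*$ on $(0,1)$ to $\alpha(e^yu)$ and $\alpha(e^y(1-u))$. In \eqref{eq:Gamma} they are integrated against $c_i(\lceil uj\rceil/j,x/j)f_j(u)$ for $i=1,2$, and this converges in $L^1$ to $c_i(u,e^{-y})f(u)$. The claim follows again.

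\emph{Step 4: Conclusion.} The sum in \eqref{eq:average} is an integral with respect to $\E U_{n,x}$. By Lemma~\ref{lem:renewal}, this measure converges weakly to $\mathrm dy/\mu$ on every bounded interval. The integrand is at most $2q(y)$, so by \eqref{eq:unit} large $y$ contribute uniformly little. The mapping theorem shows that $\alpha_n\to\mu^{-1}\int_0^\infty\Psi$ whenever $x$ runs through our sequence and $n=n(x)$ satisfies $n/x\to\infty$. We can choose $n(x)$ so that $\alpha_{n(x)}\to\limsup\alpha_n$, and also so that $\alpha_{n(x)}\to\liminf\alpha_n$. These two limits are therefore equal.
\end{proof}

\begin{cor}\label{cor:V}
Suppose that $L_n/n$ converges in distribution to a random variable $V$ with a non-lattice law. Then the source is regular. If it has a positive entropy rate, then $F_n\simeq H_n/(\E h(V)\log n)$.
\end{cor}

\begin{proof}
We have $M_n/n\to\E\min\{V,1-V\}>0$, which gives (R1) and (R2). Condition (R3) holds with $\eta$ the size-biased law of $\min\{V,1-V\}$. Finally, $d_n\to\E h(V)$, so the sum in Theorem~\ref{thm:main} is asymptotic to $H/(\E h(V)\log n)$.
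\end{proof}

The non-lattice hypothesis cannot be dropped. The source of Example~\ref{ex:lattice} has $V=\frac12$ and satisfies all other hypotheses of Theorem~\ref{thm:main}. Yet $\E F_n\log n/H_n$ has lower limit $1$, whereas the formula would give $1/\ln2$.

\begin{example}
In the binomial model, $L_n-1$ is binomial with parameters $n-2$ and $p\in(0,1)$, so $V=p$. It is shown in \cite[Section~4.1]{SLW} that this source lies in $\Lup(\max\{p,1-p\})$ and that $\tau_n$ increases. Both $L_n$ and $n-L_n$ increase stochastically with $n$, so $H_n$ increases by \eqref{eq:Hrec} and induction. If $\ln p/\ln(1-p)$ is irrational, then Theorem~\ref{thm:rate} and Corollary~\ref{cor:V} show that $H>0$ exists and that
\[
F_n\simeq\frac H{h(p)}\cdot\frac n{\log n}.
\]
\end{example}

\subsection{Sources with small splits}

If very uneven splits dominate $M_n$, then (R2) fails. In the following case the answer does not involve the entropy.

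\begin{theorem}\label{thm:slow}
Let $\sigma\in\Lup(\rho)$, and let $\ell$ be a positive function with $\ell(cx)\sim\ell(x)$ for every $c>0$. If $M_j(x)\sim\ell(x)$ as $x\to\infty$, uniformly in $j>x$, then $F_n\simeq n/\ell(\log n)$.
\end{theorem}

\begin{proof}
Let $x=c\log n$ and $\Sigma_x=\sum_{j>x}X_{n,j}g_j(x)$. By Lemma~\ref{lem:identity}, $\Sigma_x\simeq n$. Since $g_j(x)\le M_j(x)$, with equality for $j\ge2x$,
\[
(1-o(1))\,\ell(\log n)\,Y_{n,2x}\le\Sigma_x\le(1+o(1))\,\ell(\log n)\,Y_{n,x}.
\]
By Lemma~\ref{lem:cut} and \eqref{eq:up}, $Y_{n,C\log n}-R_n\le F_n\le Y_{n,\frac14\log n}+\sqrt n$. Take $c=C$ for the lower bound and $c=\frac18$ for the upper bound.
\end{proof}

\begin{example}\label{ex:product}
Let $\beta\in\mathbb R$, and let $\sigma(i,n-i)=w_iw_{n-i}/W_n$, where $w_i>0$, $w_i\sim i^\beta$ and $W_n=\sum_{i=1}^{n-1}w_iw_{n-i}$. Aldous's $\beta$-splitting model \cite{Al} is the case $w_i=\Gamma(i+\beta+1)/i!$ with $\beta>-2$. Since $\sigma$ is symmetric and $\sigma(i,i)=O(1/i)$, we have $\sigma\in\Lup(\frac12)$. Put
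\[
w=\sum_{i\ge1}w_i,\qquad B_\beta=\int_0^1(u(1-u))^\beta\dd u,\qquad J_\beta=\int_0^1h(u)(u(1-u))^\beta\dd u .
\]
Then $W_n$ is asymptotic to $B_\beta n^{2\beta+1}$ for $\beta>-1$, to $2\ln n/n$ for $\beta=-1$, and to $2wn^\beta$ for $\beta<-1$.

Let $\beta>-2$. Riemann sums give
\[
M_n\sim\frac{2n^{2\beta+2}}{W_n}\int_0^{1/2}u^{\beta+1}(1-u)^\beta\dd u,\qquad d_n\sim\frac{J_\beta\,n^{2\beta+1}}{W_n},
\]
so (R1) holds. The densities $f_n$ converge almost everywhere to the probability density proportional to $u^{\beta+1}(1-u)^\beta$ on $(0,\frac12)$. By Scheff\'e's lemma, (E2) and (R3) hold. For $0<\delta<\min\{1,\beta+2\}$, the inequality $\min\{i,zn\}\le i^{1-\delta}(zn)^\delta$ gives $M_n(zn)=O(z^\delta M_n)$, which proves (R2). Hence $H>0$ exists and Theorem~\ref{thm:main} applies.

Let $\beta\le-2$, and put $\ell(x)=\sum_{i\le x}iw_i/w$. Fix a small $\delta>0$, and let $j>x\to\infty$. For $i\le\delta x$ we have $\PP(m_j=i)=(1+O(\delta))w_i/w$, and $\ell(\delta x)\sim\ell(x)$. The values $i>\delta x$ contribute $O(x\sum_{i>\delta x}i^\beta)=o(\ell(x))$ to $M_j(x)$. So Theorem~\ref{thm:slow} applies.

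With $\kappa=(\log n)/H$ we obtain
\[
F_n\simeq
\begin{cases}
\dfrac{B_\beta}{J_\beta}\cdot\dfrac n\kappa&\text{if }\beta>-1,\\[2ex]
\dfrac6{\pi^2}\cdot\dfrac{n\ln\kappa}\kappa&\text{if }\beta=-1,\\[2ex]
\dfrac{2w}{(\beta+2)J_\beta}\cdot\dfrac n{\kappa^{\beta+2}}&\text{if }-2<\beta<-1,\\[2ex]
\dfrac{w\,n}{\ln\ln n}&\text{if }\beta=-2,\\[2ex]
\dfrac{w\,n}{\sum_iiw_i}&\text{if }\beta<-2,
\end{cases}
\]
where we used $J_{-1}=\pi^2/3$.
\end{example}

\begin{example}
The three models from the introduction are instances of Example~\ref{ex:product}.

For binary search trees, $w_i=1$, $B_0/J_0=2$ and $H\approx1.7363771368$ \cite{KYS}. We recover the result $F_n\simeq cn/\ln n$ of \cite{Wa}, with $c=2H\ln2\approx2.40712983$.

For the uniform model, $w_i=\sqrt\pi\,4^{1-i}C_{i-1}$, $\beta=-\frac32$, $w=2\sqrt\pi$, $J_{-3/2}=4\pi$ and $H=2$. We recover $F_n\simeq2\sqrt{2/\pi}\cdot n/\sqrt{\log n}$ \cite{FSS,SW}.

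For the critical $\beta$-splitting model, $w_i=1/i$ and
\[
F_n\simeq\frac{6H}{\pi^2}\cdot\frac{n\ln\ln n}{\log n}.
\]
The growth of $\E F_n$ in this model was left open in \cite{SLW}. The formula adds the leading constant to the order found in \cite{BCM}.
\end{example}

\section{Conclusion and Open Problems}

For regular sources with a positive entropy rate, the number of distinct fringe subtrees is determined to first order by that rate and by the sequence $d_j$. The counting identity behind this result also gives the optimal orders for the balanced and unbalanced classes of \cite{SLW}.

Formula \eqref{eq:main} does not extend to all sources, as Example~\ref{ex:lattice} shows. We have not obtained an exact formula in the lattice case, which includes the binomial model with $p=\frac12$. For regular sources without an entropy rate we only have the bounds of Sections~\ref{sec:upper} and~\ref{sec:lower} and Theorem~\ref{thm:rare}. The best leading constants in Theorems~\ref{thm:weak}, \ref{thm:strong} and~\ref{thm:unbal} also remain to be found.

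\end{document}
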